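# Which equivariant maps can geometric algebra express?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that sums, geometric products and grade projections generate all $O(p,q)$-equivariant polynomial maps of multivectors if and only if $p+q\le5$. We then settle the conjecture of de Haan, Cohen and Brehmer on the expressivity of geometric algebra transformers. It is true for the Euclidean and conformal algebras. For the projective algebra with the join, it is true up to four inputs and false from five inputs on. No further bilinear operation repairs it, but one five-linear operation does. We also find generators for the $SE(3)$-invariants of any number of screws, proving a conjecture of Crook and Donelan.

## 1. Problems and results

Let $V$ be a real quadratic space of dimension $n\ge1$, with an orthogonal basis whose vectors have squares $\pm1$ or $0$. Write $\mathrm{Cl}(V)$ for its Clifford algebra, $\langle x\rangle_k$ for the grade projections, and $I$ for the product of the basis vectors. Isometries of $V$ act on $\mathrm{Cl}(V)$ by grade-preserving automorphisms.

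A **formula** is a map $\mathrm{Cl}(V)^l\to\mathrm{Cl}(V)$ built from the variables and $1$ by linear combinations, products and grade projections. Any further constants will be listed. A **network** may also use the operations
$$(F_1,\dots,F_r)\mapsto\sigma(\langle F_1\rangle_0,\dots,\langle F_r\rangle_0)$$
for arbitrary functions $\sigma:\mathbb R^r\to\mathbb R$. These model gates, normalizations and attention weights. Such operations are the building blocks of Clifford-equivariant neural networks [3, 4, 5]; see [6] for a survey. Formulas and networks are equivariant, and the question is whether they give all equivariant maps.

### The conjecture of de Haan, Cohen and Brehmer

Three algebras are used for Euclidean 3-space.

- **EGA** is $\mathrm{Cl}(\mathbb R^3)$. The group $E(3)$ acts through $O(3)$.
- **CGA** is $\mathrm{Cl}(\mathbb R^{4,1})$. Here $E(3)$ is the stabilizer in $O(4,1)$ of a nonzero null vector $\infty$.
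- **PGA** is $\mathcal P=\mathrm{Cl}(P)$, where $P$ has basis $e_0,\dots,e_3$ and form $g=\mathrm{diag}(0,1,1,1)$. Here $E(3)$ is the group of isometries fixing $e_0$.

In $\mathcal P\cong\Lambda P$, let $[x]$ be the coefficient of $I=e_{0123}$ in $x$. The pairing $[x\wedge y]$ identifies $\Lambda^kP$ with $\Lambda^{4-k}P^*$. The **join** $x\vee y$ is the exterior product of $\Lambda P^*$ under this identification.

Fix the group $E(3)$ or $SE(3)$. A multilinear map is **constructible** from given operations if it is a linear combination of compositions of those operations and equivariant linear maps. Invariant constants may be allowed, since they can be absorbed into the linear maps. Each composition is homogeneous in every variable, so only those using each variable exactly once are needed.

The conjecture of [2] concerns $l$-linear maps with $l\ge2$. It has three parts.

- **(C1)** In EGA and CGA, every $E(3)$- or $SE(3)$-equivariant multilinear map is constructible from the geometric product.
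- **(C2)** This is not so in PGA.
- **(C3)** In PGA, every $SE(3)$-equivariant multilinear map is constructible from the geometric product and the join.

### Screws

Elements of $\mathcal P$ of grades 1, 2 and 3 are called planes, screws and points. Let $L=\Lambda^2P\cong\mathfrak{se}(3)$. We identify the screw
$$w_1e_{23}+w_2e_{31}+w_3e_{12}+v_1e_{01}+v_2e_{02}+v_3e_{03}$$
with the dual vector $w+\varepsilon v$, where $\varepsilon^2=0$. The translation $e_i\mapsto e_i+t_ie_0$ acts by $(w,v)\mapsto(w,v+w\times t)$. Thus $SE(3)$ acts as $SO(3)$ over the dual numbers, and
$$a\cdot b=K(a,b)+\varepsilon Q(a,b),\qquad (a\times b)\cdot c=T_0(a,b,c)+\varepsilon T_1(a,b,c)$$
define four real invariants. Here $K$ is the Killing form, and $Q(a,b)=[a\wedge b]$ is the nondegenerate Klein form.

A fifth invariant is the determinant $D(B_1,\dots,B_6)$ of the coordinates $(w,v)$ of six screws. It defines the classical **reciprocal screw** $R(B_1,\dots,B_5)\in L$ by
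$$Q(R(B_1,\dots,B_5),B_6)=D(B_1,\dots,B_6).$$
We extend $R$ and $\times$ to $\mathcal P$ by first projecting to grade 2.

### What was known

Ruhe, Brandstetter and Forré [3] proved that formulas are equivariant. The converse for vector inputs, and for $n\le3$, follows from Weyl's first fundamental theorem [7]; compare [8]. Shirokov [1] showed that the characteristic polynomial coefficients and the adjugate are formulas in every dimension.

De Haan, Cohen and Brehmer [2] proved that all multilinear maps can be expressed if arbitrary, non-invariant constants are allowed (together with the join in PGA). They checked their conjecture numerically for $l\le4$.

Generators for the invariants of $k$ screws were known for $k\le2$ [9, 11]. For $k=3$, Crook and Donelan [9] conjectured that $K,Q,T_0,T_1$ generate the ring of invariants. Daher and Donelan [10] proved that they generate it rationally. General results on invariants of jet groups, of which $SE(3)$ is an example, are in [14].

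### What is new

To my knowledge, the following theorems are new apart from the cases just listed.

**Theorem 1.** Let $V$ be nondegenerate, of any signature.

- **(a)** If $n\le5$, every $O(V)$-equivariant polynomial map $\mathrm{Cl}(V)^l\to\mathrm{Cl}(V)$ is a formula. Every $SO(V)$-equivariant one is a formula with the constant $I$.
- **(b)** If $n\ge6$, there are two trivectors that are separated by a quartic $O(V)$-invariant, but not by any scalar-valued network, even with the constant $I$.
- **(c)** For every $n$ there is a nonzero scalar formula $h(x_1)$ with the following property. For each $O(V)$-equivariant polynomial map $f$, some $h^kf$ is a formula.

**Corollary.** For positive definite $V$ and any $l\ge1$, networks approximate all continuous $O(n)$-equivariant maps uniformly on compact sets if and only if $n\le5$.

**Theorem 2.**

- **(a)** (C1) is true for all $l$.
- **(b)** For each $l\ge5$, some $E(3)$-equivariant $l$-linear map on PGA is not constructible even from all $SE(3)$-equivariant bilinear maps. For $l=5$ one can take $R$. Hence (C2) is true and (C3) is false.
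- **(c)** Every $SE(3)$-equivariant multilinear map on PGA is constructible from the geometric product, the join and $R$. Moreover, (C3) holds for $l\le4$.

**Theorem 3.** For every $k$, the ring of polynomial $SE(3)$-invariants of $k$ screws is generated by the values of $K,Q,T_0,T_1,D$ on those screws. The determinants are needed exactly when $k\ge6$. In particular, the Crook–Donelan conjecture is true.

### The idea

Shirokov [1] uses the conjugations $\triangle_j$, which multiply grade $k$ by $(-1)^{k_j}$, where $k_j$ is the $j$-th binary digit of $k$. Since
$$\langle\,\cdot\,\rangle_k=\prod_j\tfrac12\bigl(\mathrm{id}+(-1)^{k_j}\triangle_j\bigr),$$
our formulas are exactly his basis-free formulas.

His key idea is that the trace of the spin representation is a multiple of $\langle x\rangle_0$, and hence a formula. Any matrix construction made of products and traces therefore becomes a formula. He applies this to the Faddeev–LeVerrier algorithm. We apply it to Procesi's description of all equivariant matrix maps. This settles dimension five, and a transfer argument gives the lower dimensions and CGA. For the degenerate algebra PGA we use the same transfer, and $D$ turns out to be the only missing invariant.

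## 2. Tools

Our real groups are Zariski dense in their complexifications, and all operations and constants used in our constructions are real. We may therefore prove spanning statements over $\mathbb C$ and take real parts. By polarization, spanning statements for multilinear maps imply those for polynomial maps.

We use two classical results.

**Weyl's theorem [7].** The multilinear invariants of vectors under $O_m$ are spanned by products of inner products. For $SO_m$, a product may also contain one determinant. For $SL_m$, the multilinear invariants of tensors are spanned by complete contractions of upper with lower indices, with copies of the upper or the lower volume tensor adjoined. The two kinds of volume tensor need never occur together.

**Procesi's theorem [12, §10].** Let $S$ be a complex symplectic space. Every polynomial map $\mathrm{End}(S)^m\to\mathrm{End}(S)$ equivariant under conjugation by $Sp(S)$ is a linear combination of maps
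$$\mathrm{tr}(W_1)\cdots\mathrm{tr}(W_r)\,W_0,$$
where the $W_i$ are words in the variables and their symplectic adjoints.

We also need a standard form of the transfer principle; see Grosshans [13].

**Lemma 4.** Let $G$ be a complex reductive group, and let $Z,Y$ be finite-dimensional $G$-modules. Let $z\in Z$ have stabilizer $H$. Suppose that $X=\overline{Gz}$ is normal, and that $X\setminus Gz$ is empty or has codimension at least 2. Then every $y\in Y^H$ equals $\Phi(z)$ for some $G$-equivariant polynomial map $\Phi:Z\to Y$.

*Proof.* The map $\gamma z\mapsto\gamma y$ is regular and equivariant on $Gz\cong G/H$. It extends to $X$ by normality. Restriction from polynomial maps $Z\to Y$ to regular maps $X\to Y$ is surjective. Since $G$ is reductive, it is also surjective on equivariant maps. ∎

## 3. Proof of Theorem 1

### Part (a)

**Step 1: $SO(V)$ in dimension five.** Over $\mathbb C$, the even subalgebra is $\mathrm{Cl}^+=\mathrm{End}(S)$ with $\dim S=4$. Reversion is an involutive anti-automorphism of it. It is therefore the adjoint for a nondegenerate symmetric or alternating form on $S$.

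Its $(-1)$-eigenspace consists of the bivectors and has dimension 10. A symmetric form would give dimension 6, so the form is alternating. The connected groups $\mathrm{Spin}(V)$ and $Sp(S)$ then have the same Lie algebra, and hence coincide.

Each non-scalar even basis blade anticommutes with some invertible even blade, so its trace is zero. This gives the trace formula of [1] in the form
$$\mathrm{tr}_S(x)=4\langle x\rangle_0 .$$
Both the trace and the symplectic adjoint are thus formulas. By Procesi's theorem, every $SO(V)$-equivariant polynomial map $(\mathrm{Cl}^+)^m\to\mathrm{Cl}^+$ is given by a formula.

The element $I$ is odd, central and $SO(V)$-invariant, with $I^2=\pm1$. Write each variable as $x_j=a_j+Ib_j$ with $a_j,b_j$ even. Both are formulas in $x_j$ with the constant $I$. An equivariant map $f$ likewise splits as $f'+If''$, where $f',f''$ are even-valued equivariant polynomial maps of the $a_j,b_j$. So $f$ is a formula with the constant $I$.

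**Step 2: lowering the dimension.** Suppose the $SO$ statement holds for the orthogonal sum $W=V\oplus\mathbb Re$, where $e^2=1$. Let $f$ be $SO(V)$-equivariant. Extend it to $\mathrm{Cl}(W)^l$ using the projection
$$\mathrm{Cl}(W)=\mathrm{Cl}(V)\oplus\mathrm{Cl}(V)e\longrightarrow\mathrm{Cl}(V).$$

The complex $SO(W)$-orbit of $e$ is the smooth closed quadric $u^2=1$, and the stabilizer is $SO(V)$. Apply Lemma 4 with $Y$ a space of polynomial maps of bounded degree. It gives an $SO(W)$-equivariant polynomial map $F$ with $f(x)=F(e,x)$. By hypothesis, $F(\langle x_0\rangle_1,x)$ is a formula with the constant $I_W=I_Ve$. Hence $f$ is a formula on $\mathrm{Cl}(W)$ with the constants $e$ and $I_Ve$.

On inputs from $\mathrm{Cl}(V)$, every such formula has the form $F_0+F_1e$, where $F_0,F_1$ are formulas on $\mathrm{Cl}(V)$ with the constant $I_V$. This follows by induction from
$$ey=\hat ye,\qquad e^2=1,\qquad \langle F_0+F_1e\rangle_k=\langle F_0\rangle_k+\langle F_1\rangle_{k-1}e,$$
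where $\hat y$ is the grade involution of $y\in\mathrm{Cl}(V)$. Since $f$ takes values in $\mathrm{Cl}(V)$, we get $f=F_0$.

**Step 3: removing $I$.** The element $I$ commutes or anticommutes with each homogeneous element, and $\langle Iy\rangle_k=I\langle y\rangle_{n-k}$. So every formula with the constant $I$ equals $F_0+IF_1$, where $F_0,F_1$ are formulas without it. Conjugating this map by a reflection gives $F_0-IF_1$. If the map is $O(V)$-equivariant, it therefore equals $F_0$. ∎

### Part (b)

Put $s=e_{123}^2$ and $s'=e_{456}^2$; both are $\pm1$. Choose real $a,b$ with $b^2=\frac12$ and $a^2=1-\frac12ss'$, and set
$$x=e_{123},\qquad y=a\,e_{123}+b\,e_{456}.$$
The two blades anticommute, so $y^2=a^2s+b^2s'=s=x^2$. Also $Ix=(-1)^{n-1}xI$, and the same holds for $y$.

The elements $1,y,yI,I$ have grades $0,3,n-3,n$. They are linearly independent even when $n=6$, because $y$ is invertible and $I$ is not a scalar. The same is true for $x$. Hence
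$$\psi:\quad 1\mapsto1,\quad x\mapsto y,\quad xI\mapsto yI,\quad I\mapsto I$$
is a grade-preserving isomorphism between two subalgebras that are closed under grade projections. It commutes with every operation allowed in a network. Thus $F(y)=\psi(F(x))$ for every network $F$, and $F(x)=F(y)$ if $F$ is scalar-valued.

For a trivector $z$, define $S_z\in\mathrm{End}(V)$ by
$$(S_zu)\cdot u'=\bigl\langle\langle uz\rangle_2\langle u'z\rangle_2\bigr\rangle_0\qquad(u,u'\in V).$$
Then $J(z)=\mathrm{tr}\,S_z^2$ is a quartic $O(V)$-invariant. The matrix of $S_y$ is diagonal. It has three entries $a^2s$, three entries $b^2s'$, and all other entries zero. So $J(y)=3(a^4+b^4)$, which is $3/2$ or $15/2$. The same computation gives $J(x)=3$. ∎

### Part (c)

Define vector-valued formulas by $f_1=\langle x_1\rangle_1$ and $f_{j+1}=\langle\langle x_1\rangle_2f_j\rangle_1$. Let $\Gamma=(\langle f_if_j\rangle_0)_{i,j\le n}$ and $h=\det\Gamma$.

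At $x_1=e_1+\sum_{i<n}e_ie_{i+1}$, each $f_j$ with $j\le n$ is $\pm e_j$ plus a combination of earlier basis vectors. So $h$ is not identically zero. Let $e^a$ be the dual basis. Wherever $h\ne0$,
$$\sum_a e_a\otimes e^a=h^{-1}\sum_{i,j}(\mathrm{adj}\,\Gamma)_{ij}\,f_i\otimes f_j. \tag{1}$$

By Weyl's theorem, an equivariant polynomial map is a linear combination of expressions
$$\sum\langle x_{i_1}E_1\rangle_0\cdots\langle x_{i_m}E_m\rangle_0\,E_0 .$$
Here each $E_j$ is an exterior product of basis vectors, and these vectors occur in summed pairs $e_a,e^a$. The exterior product is a formula. Substitute (1) for each pair and clear denominators. ∎

### The corollary

For $n\le5$, enlarge the compact set to be $O(n)$-stable. Approximate the given map by a polynomial map, average over $O(n)$, and apply (a).

For $n\ge6$, take the target $J(\langle x_1\rangle_3)$ and set the other inputs to zero. Its values at $x$ and $y$ are $3$ and $3/2$. By (b), the scalar part of any network has error at least $3/4$ at one of these two points. ∎

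## 4. Proof of Theorem 2(a)

For EGA, apply Theorem 1(a) with $n=3$.

For CGA, let $G$ be $O_5(\mathbb C)$ or $SO_5(\mathbb C)$, and let $z=\infty$. The orbit of $z$ is the null cone minus its vertex. The cone is a four-dimensional hypersurface with an isolated singularity, so it is normal and Lemma 4 applies.

Every $E(3)$- or $SE(3)$-equivariant polynomial map is therefore $F(\infty,x_1,\dots,x_l)$ for a $G$-equivariant polynomial map $F$. By Theorem 1(a) with $n=5$, it is a formula with the constant $\infty$, together with $I$ in the case of $SE(3)$. These constants are invariant, and grade projections are equivariant linear maps. This proves (C1). ∎

## 5. Proof of Theorem 3

From now on, $H$ is the complexification of $SE(3)$. It is the stabilizer in $SL(P)$ of
$$z=(e_0,g)\in Z=P\oplus S^2P^* .$$
The next lemma is a form of the classical principle that Euclidean invariants are projective invariants with the absolute adjoined.

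**Lemma 5.** Every $H$-invariant element of a finite-dimensional $SL(P)$-module $Y$ equals $\Phi(e_0,g)$ for an $SL(P)$-equivariant polynomial map $\Phi:Z\to Y$.

*Proof.* Map $\mathrm{Hom}(P,\mathbb C^3)$ to $Z$ by sending a $3\times4$ matrix to its maximal minors, viewed in $\Lambda^3P^*\cong P$, and its Gram matrix. By Weyl's theorem, these functions generate the $SO_3$-invariants. So the image $X$ is closed, and it is isomorphic to the normal variety $\mathrm{Hom}(P,\mathbb C^3)/\!/SO_3$.

The matrices of rank 3 form one $SL(P)$-orbit. They map onto the orbit of $z$, which has dimension $15-6=9$. The other matrices map to pairs $(0,g')$ with $\operatorname{rank}g'\le2$, a set of dimension 7. Now apply Lemma 4. ∎

Let $\mathcal B$ be the algebra generated by $K,Q,T_0,T_1,D$ in arbitrarily many screw variables. To **contract** two variables of a multilinear form means to substitute $Q$-dual bases for them and sum.

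**Lemma 6.** A contraction of a multilinear element of $\mathcal B$ lies in $\mathcal B$.

*Proof.* We first show that $\mathcal B$ is closed under substituting $\varepsilon b$ or $b\times c$ for a variable. For $K,Q,T_0,T_1$, this follows from linearity over the dual numbers and the identity
$$(b\times c)\cdot(d\times e)=(b\cdot d)(c\cdot e)-(b\cdot e)(c\cdot d).$$
For $D$ it follows from two identities of 5-forms, in which $\iota$ denotes insertion into the first slot:
$$\iota_{\varepsilon b}D=\tfrac12(\iota_bT_1)\wedge T_1, \tag{2}$$
$$\iota_{b\times c}D=Q(b,\cdot)\wedge Q(c,\cdot)\wedge T_1. \tag{3}$$

To check these, regard $w_i,v_i$ as 1-forms and omit wedge signs. Then
$$D=w_1w_2w_3v_1v_2v_3,\qquad T_1=v_1w_2w_3+w_1v_2w_3+w_1w_2v_3 .$$
Let $u_1,u_2,u_3$ be the standard basis of 3-space, so that $Q(u_i,\cdot)=v_i$ and $Q(\varepsilon u_i,\cdot)=w_i$. By rotational symmetry and the antisymmetry of (3), the following cases suffice.

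| Identity | Arguments | Value of both sides |
|---|---|---|
| (2) | $u_1$ | $-w_1w_2w_3v_2v_3$ |
| (2) | $\varepsilon u_1$ | $0$ |
| (3) | $(u_1,u_2)$ | $w_1w_2v_1v_2v_3$ |
| (3) | $(\varepsilon u_1,u_2)$ | $-w_1w_2w_3v_1v_2$ |
| (3) | $(\varepsilon u_1,u_1)$ or $(\varepsilon u_1,\varepsilon u_2)$ | $0$ |

Now contract variables $y,y'$ in a multilinear product of generators. A product of two $D$'s is, up to sign, a determinant of $Q$'s. So we may assume that $D$ occurs at most once.

If $y$ and $y'$ lie in the same factor, that factor contracts to a constant or to zero. Otherwise we may assume that the factor containing $y'$ is not $D$. It then equals $\pm Q(d,y')$, where $d$ is one of $b$, $\varepsilon b$, $b\times c$, $\varepsilon(b\times c)$ for other variables $b,c$. The contraction deletes this factor and substitutes $d$ for $y$. The result lies in $\mathcal B$. ∎

*Proof of Theorem 3.* We use two standard facts. The group $SL(P)$ maps onto $SO(L,Q)$, and
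$$\Lambda^3L^*\cong S^2P\oplus S^2P^*$$
as $SL(P)$-modules.

The rotation-invariant elements of $S^2P$ are spanned by $e_0^2$ and $e_1^2+e_2^2+e_3^2$. Among them, only the multiples of $e_0^2$ are translation-invariant. Similarly, the $H$-invariants of $S^2P^*$ are the multiples of $g$. So the space of $H$-invariant 3-forms on $L$ has dimension two, and $T_0,T_1$ span it.

Let $\varphi$ be a multilinear invariant of $k$ screws. Write $\varphi=\Phi(e_0,g)$ as in Lemma 5. The element $-1\in SL(P)$ acts trivially on $L$ and on $S^2P^*$, so $\Phi$ is even in its first argument. After polarizing, $\varphi$ is a sum of images of tensors $(e_0^2)^{\otimes a}\otimes g^{\otimes b}$ under $SL(P)$-equivariant linear maps.

Hence $\varphi$ is a sum of images of tensor products of copies of $T_0,T_1$ under $SO(L)$-equivariant linear maps. By Weyl's theorem for $SO(L)$, it is a linear combination of repeated contractions of products of $T_0,T_1,Q,D$. Lemma 6 gives $\varphi\in\mathcal B$.

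The determinant vanishes on fewer than six distinct variables. For $k\ge6$ it cannot be omitted, by Proposition 7 below. Indeed, each multilinear product of $K,Q,T_0,T_1$ depends on some pair of variables only through $K(B_i,B_j)$, $Q(B_i,B_j)$ or $B_i\times B_j$. ∎

## 6. Proof of Theorem 2(b)

**Proposition 7.** The determinant $D$ is not a sum of forms
$$\beta\bigl(\alpha(B_i,B_j);\ \text{the other four screws}\bigr), \tag{4}$$
where $\alpha:L\times L\to\mathcal P$ is an $SE(3)$-equivariant bilinear map and $\beta$ is an invariant multilinear form.

*Proof.* Let $\mathrm{Alt}$ be the signed average over all permutations of the six screws. Since $\mathrm{Alt}\,D=D$, it suffices to show that $\mathrm{Alt}$ kills each form (4). For this purpose we may assume that $(i,j)=(1,2)$, that $\alpha$ is alternating, and that $\beta$ is alternating in its four screws.

Put $M=\Lambda^2L$. The determinant identifies 4-forms on $L$ with elements of $M$. So there is an equivariant linear map $\beta':\mathcal P\to M$ with $\beta(y;\cdot)=D(\beta'(y)\wedge\cdot)$. Set
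$$\theta=\beta'\circ\alpha\in\mathrm{End}(M).$$
Evaluating on a basis of $L$ shows that $\mathrm{Alt}$ sends (4) to
$$\tfrac1{15}\,\mathrm{tr}(\theta)\,D .$$
We show that $\theta$ is nilpotent.

Let $\mathfrak t$ be the Lie algebra of translations. Each of its elements acts on $\mathcal P\cong\Lambda P$ as a derivation $e_0\wedge\iota_\xi$, where $\xi\in P^*$ and $\xi(e_0)=0$. Hence $\mathfrak t^2\mathcal P=0$, and therefore $\mathfrak t^2\theta(M)=0$.

Write $M=M_0\oplus M_1\oplus M_2$, where the summands are spanned by the elements $u_i\wedge u_j$, $u_i\wedge\varepsilon u_j$ and $\varepsilon u_i\wedge\varepsilon u_j$ respectively. An infinitesimal translation $t$ acts on $L$ by $b\mapsto\varepsilon(b\times t)$. Taking $t=u_1$ and $t=u_3$ sends $u_1\wedge u_2$ to
$$-u_1\wedge\varepsilon u_3\qquad\text{and}\qquad u_1\wedge\varepsilon u_1+u_2\wedge\varepsilon u_2 .$$
These elements and their analogues under permutations of the indices span $M_1$. Thus $\mathfrak tM_0=M_1$. Directly from the action, $\mathfrak tM_1=M_2\ne0$ and $\mathfrak tM_2=0$.

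The quotient $M/\mathfrak tM\cong M_0$ is irreducible under rotations. If $\theta(M)\not\subset\mathfrak tM$, then $M=\theta(M)+\mathfrak tM$. Applying $\mathfrak t^2$ would give $M_2=0$, a contradiction. So $\theta(M)\subset\mathfrak tM$. It follows that $\theta^3(M)\subset\mathfrak t^3M=0$, and $\mathrm{tr}\,\theta=0$. ∎

An element $\gamma\in E(3)\subset GL(P)$ multiplies $Q$ by $\det\gamma=\pm1$, and $D$ by $(\det\gamma)^3$. These factors agree, so $R$ is $E(3)$-equivariant.

Suppose $R$ were constructible from $SE(3)$-equivariant bilinear maps. Each composition would have an innermost bilinear operation, which combines exactly two of the variables. Then $D=Q(R(B_1,\dots,B_5),B_6)$ would be a sum of forms (4), contrary to Proposition 7.

For $l>5$, use $R(x_1,\dots,x_5)\langle x_6\rangle_0\cdots\langle x_l\rangle_0$. Setting $x_6=\dots=x_l=1$ in a construction of this map would give a construction of $R$. ∎

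## 7. Proof of Theorem 2(c)

Call a multilinear map **admissible** if it is constructible from $\wedge$, $\vee$, $\times$ and $R$. The exterior product is a formula, and $b\times c=\frac12(cb-bc)$ for screws. So it suffices to show that every equivariant multilinear map is admissible.

**Step 1: reduction to invariants.** Let $f(x_1,\dots,x_l)$ be equivariant, and suppose that the scalar invariant $\varphi=[f\wedge x_0]$ is admissible. We claim that $f$ is admissible.

On homogeneous arguments, each of
$$[(x\wedge y)\wedge z],\qquad [(x\vee y)\wedge z],\qquad [(x\times y)\wedge z],\qquad [R(y_1,\dots,y_5)\wedge y_6]$$
is unchanged up to sign when its arguments are permuted. Also, an equivariant linear map has an equivariant adjoint for the nondegenerate pairing $[x\wedge y]$.

Start from $\varphi=[\varphi\wedge I]$. In each composition, move the operations enclosing $x_0$ across the pairing, one at a time. This gives $\varphi=[F\wedge x_0]$ with $F$ admissible. By nondegeneracy, $f=F$.

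**Step 2: invariants as contractions.** We prove that every multilinear invariant is admissible, by induction on the number of inputs. We may assume that each input has a fixed grade. Inputs of grade 0 or 4 factor out as scalars, so only planes, screws and points remain.

By Lemma 5 and polarization, it suffices to treat a multilinear $SL(P)$-invariant of the inputs and of some copies of $e_0$ and $g$. We view all of these as tensors:

- A plane has one upper index. Copies of $e_0$ are treated as planes.
- A point has one lower index.
- A copy of $g$ has two lower indices.
- A screw has two upper or two lower indices, as we choose, since $\Lambda^2P\cong\Lambda^2P^*$.

Suppose there are $s$ screws. Let $\delta_j$ be the number of upper indices minus the number of lower indices when $j$ screws are written with upper indices. Then $\delta_j=\delta_0+4j$. The centre of $SL(P)$ forces $4\mid\delta_0$ unless the invariant is zero. So one of the following three cases occurs. In each case, Weyl's theorem reduces us to a single complete contraction.

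*Case 1: $\delta_0>0$.* Write all screws with lower indices. Only lower volume tensors occur, and only planes carry upper indices. The contraction is then, up to sign, a product of factors
$$[x\wedge a],\qquad[B\wedge a\wedge b],\qquad g(a,b),\qquad[a\wedge b\wedge c\wedge d],$$
where $x$ is a point, $B$ is a screw, and $a,b,c,d$ are planes. We have $g(a,b)=[\kappa(a)\wedge b]$ for an equivariant linear map $\kappa:P\to\Lambda^3P$. So all these factors are admissible.

*Case 2: $\delta_j=0$ for some $0\le j\le s$.* Write $j$ screws with upper indices. No volume tensor occurs, and every tensor has one or two indices. The contraction therefore splits into paths and cycles.

A path can be evaluated from one end. At each step, a plane $a$ becomes the point $B\wedge a$ or $\kappa(a)$, or a point $x$ becomes the plane $B\vee x$, up to sign. The last step pairs a point with a plane. So paths are admissible.

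A cycle is the trace of a product of $4\times4$ matrices representing screws and copies of $g$. It is an $SE(3)$-invariant of screws alone. By Theorem 3, it is a polynomial in
$$Q=[a\wedge b],\quad K=[\varepsilon a\wedge b],\quad T_1=[(a\times b)\wedge c],\quad T_0=[\varepsilon(a\times b)\wedge c]$$
and $D=[R(B_1,\dots,B_5)\wedge B_6]$. Multiplication by $\varepsilon$ is an equivariant linear map on $L$, so these are all admissible.

*Case 3: $\delta_s<0$.* Write all screws with upper indices. Then an upper volume tensor $\Omega$ occurs, and each of its four indices is contracted with a point or a copy of $g$.

If two of its indices meet points $x,y$, the contraction is an invariant multilinear form in $x\vee y$ and the remaining inputs. Induction applies. If two of its indices meet the same copy of $g$, the contraction is zero.

Otherwise, three of its indices meet distinct copies of $g$. Every covector $g(a,\cdot)$ annihilates $e_0$, and contracting $\Omega$ with three such covectors gives a multiple of $e_0$. If the fourth index also meets $g$, the result is zero. If it meets a point $x$, the contraction is $[x\wedge e_0]$ times an invariant of the remaining inputs, and induction applies again.

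This proves that all equivariant multilinear maps are admissible.

**Step 3: at most four inputs.** Suppose a multilinear composition in at most four variables contains $R$. Then one argument of $R$ contains no variable, so its grade-2 part is an invariant screw. The only invariant screw is $0$, so the composition vanishes. Hence (C3) holds for $l\le4$. ∎
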